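\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Clustering of large deviations: a short proof]{Clustering of
large deviations in heavy-tailed long-memory moving averages: a short
proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

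\begin{abstract}
In a moving average with long memory and regularly varying noise, a
large deviation of a partial sum is caused by one noise vector, which
also causes a cluster of further large deviations. Wang and
Samorodnitsky described this by a conditional limit theorem for point
processes and a formula for the size of the cluster. We obtain both
from one proposition, whose proof consists of a stopping time estimate
and an application of dominated convergence. We also show that the
cluster size formula, as originally stated, is true in dimension one
but false in dimension two. It holds in every dimension if the limiting
path cannot touch the boundary of the failure set without leaving its
closure, in particular for convex sets.
\end{abstract}

\maketitle

\section{Introduction}

Rare events in a stationary process often come in clusters, and the
shape of a cluster reflects both the tails and the memory of the
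process. For partial sums of moving averages with light tails, clusters
of large deviations were described in \cite{CS24} under short memory and
in \cite{CS23} under long memory. With regularly varying tails the
mechanism is the ``catastrophe principle'': one value of the noise is
responsible for the whole cluster. Wang and Samorodnitsky treated short
memory in \cite{WS25} and long memory in \cite{WS26}. This paper concerns
the two main theorems of \cite{WS26}.

The only proof of these theorems known to us is the original one. It
approximates sums by integrals over blocks, bounds truncated sums by
Prokhorov's inequality, shows that five probabilities are asymptotically
equivalent, and reaches the Laplace functional through three classes of
test functions. A second block approximation then gives the cluster
size. We need none of these steps. Instead we give each noise vector a
scalar weight that dominates its coefficients in all the sums under
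consideration, and split the rare event according to the location of the
largest weighted noise vector. For a fixed location, one noise vector is
conditioned to be large and all the others keep their law, so the limit
follows from the definition of regular variation. The weight is also the
dominating function needed to integrate over the location. Both theorems
then follow from the mapping and portmanteau theorems.

The ingredients are classical. Isolating one large summand and using its
independence of the rest is the usual approach to heavy-tailed large
deviations. See \cite{HLMS} for random walks, \cite{HS10} for point
processes built from linear processes, and \cite{PSZW} for a single
partial sum of a real finite variance linear process, long memory
included. The same idea underlies \cite{WS25,WS26}. Partitioning by the
index of the largest summand is familiar from rare event simulation
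\cite{AK}. The stopping time estimate is the argument of Kahane
\cite{Kahane} and Hoffmann-J{\o}rgensen \cite{HJ}; see \cite{KR} for
general versions. The limiting objects are those found in \cite{WS26}.
What we add is the arrangement of the proof and two corrections. The
continuity assumption of \cite{WS26} must be read in a particular way
when the limiting matrices are singular, and for $d\geq 2$ the cluster
size formula needs an extra condition. Counterexamples show that
neither correction can be omitted.

The model is that of \cite{WS26}. Let
\[
 X_k=\sum_{i\in\ZZ}A_iZ_{k-i},\quad k\in\ZZ,
\]
where the $A_i$ are deterministic $d\times d$ matrices and the $Z_i$ are
i.i.d.\ copies of a zero mean random vector $Z$ in $\R^d$. We assume that
$Z$ is regularly varying with exponent $\alpha>1$ and tail measure
$\nu$:
\begin{equation}\label{e:rv}
 \frac{P(Z\in u\,\cdot)}{P(\|Z\|>u)}\xrightarrow{v}\nu(\cdot),
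 \quad u\to\infty,
\end{equation}
on $[-\infty,\infty]^d\setminus\{0\}$. Recall that $\nu$ has no mass at
infinity, and that in polar coordinates it is the product of
$\alpha\rho^{-\alpha-1}d\rho$ and a probability measure on the unit
sphere. The coefficients satisfy
\begin{equation}\label{e:coeff}
 \lim_{m\to\infty}A_{\pm m}/a_m=B_\pm
\end{equation}
for some matrices $B_+,B_-$ and a positive sequence $(a_m,\,m\geq0)$ that
is regularly varying with exponent $\beta$. The rare events are
\[
 E_j(n,\Gamma)=\{S_j^n\in\lambda_n\Gamma\},\qquad
 S_j^n=\sum_{k=j}^{j+n-1}X_k,
\]
and we assume throughout that
\begin{equation}\label{e:range}
 -1<\beta<-\frac1{\min(\alpha,2)},\qquad
 \liminf_{n\to\infty}\frac{\log\lambda_n}{\log n}
 >1+\beta+\frac1{\min(\alpha,2)}.
\end{equation}

Besides the basic theory of weak convergence and regular variation we
use three standard facts. By Karamata's theorem
\cite[Proposition 1.5.8]{BGT},
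\begin{equation}\label{e:karamata}
 h^{(n)}:=\sum_{m=0}^na_m\sim\frac{na_n}{1+\beta}.
\end{equation}
By Potter's bounds \cite[Theorem 1.5.6]{BGT}, if $g$ is regularly varying
with exponent smaller than $-\kappa$ and $x_0>0$, then
\begin{equation}\label{e:potter}
 g(xu)\leq Cx^{-\kappa}g(u)\quad
 \text{for all $x\geq x_0$ and all large $u$.}
\end{equation}
Finally, let $1<q\leq2$ and let $\xi_1,\xi_2,\ldots$ be independent zero
mean random vectors in $\R^d$ with $v=\sum_mE\|\xi_m\|^q<\infty$. By the
von Bahr--Esseen inequality \cite{vBE}, applied to each coordinate, and
Doob's inequality, $\sum_m\xi_m$ converges a.s.\ and in $L^q$ to a limit
that does not depend on the order of the terms, and
\begin{equation}\label{e:max}
 P\Bigl(\sup_m\|\xi_1+\cdots+\xi_m\|>\eta\Bigr)\leq 2dv/\eta^q,
 \quad\eta>0.
\end{equation}

Vectors carry the Euclidean norm and matrices the operator norm. The
interior, closure and boundary of a set $\Psi$ are $\Psi^\circ$,
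$\bar\Psi$ and $\partial\Psi$, and $B^{-1}\Psi$ is its preimage under a
matrix $B$. We write $C$ for positive constants, not depending on $n$,
whose values are immaterial.

Section \ref{sec:main} states the results. Section \ref{sec:kernel} deals
with the coefficients, and Section \ref{sec:cat} proves the key
proposition. The theorems are deduced from it in Sections \ref{sec:pp}
and \ref{sec:cluster}. Section \ref{sec:examples} contains the
counterexamples, and Section \ref{sec:tail} the stopping time estimate.

\section{Main results}\label{sec:main}

The limits are expressed through the continuous matrix-valued function
\[
 B_y=\bigl[(1-y)_+^{1+\beta}-(-y)_+^{1+\beta}\bigr]B_+
 -\bigl[(1-y)_-^{1+\beta}-(-y)_-^{1+\beta}\bigr]B_-,\quad y\in\R.
\]
It can be written as
\begin{equation}\label{e:bp}
 B_y=b(y)\bigl(p(y)B_++(1-p(y))B_-\bigr),\qquad
 b(y)=(1+\beta)\int_{-y}^{1-y}|s|^\beta\,ds>0.
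\end{equation}
Here $p=1$ on $(-\infty,0]$ and $p=0$ on $[1,\infty)$, while in between
$p(y)=\bigl(1+(y/(1-y))^{1+\beta}\bigr)^{-1}$ is a decreasing
diffeomorphism of $(0,1)$.

\begin{assumption}\label{ass}
The set $\Gamma\subset\R^d$ is measurable, and $\|x\|\geq\delta_0$ on
$\Gamma$ for some $\delta_0>0$. For $p=0,1$ and almost every $p\in(0,1)$
the matrix $B=pB_++(1-p)B_-$ satisfies $\nu(B^{-1}\partial\Gamma)=0$.
Moreover,
\[
 m_\Gamma:=\int_\R\nu(B_y^{-1}\Gamma)\,dy>0.
\]
\end{assumption}

By \eqref{e:bp} and the scaling of $\nu$, the assumption implies that
\begin{equation}\label{e:cont}
 \nu(B_y^{-1}\partial\Gamma)=0\quad\text{for almost every }y.
\end{equation}

\begin{remark}\label{rk:reading}
The wording in \cite{WS26} is that $B^{-1}\Gamma$ is a $\nu$-continuity
set. We read this as $\nu(B^{-1}\partial\Gamma)=0$, which is the property
used in the proofs there, and which is written explicitly in
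\cite{WS25}. The literal reading, $\nu(\partial(B^{-1}\Gamma))=0$, is
equivalent if $d=1$ or if $B$ is invertible. In general it is weaker,
and under it Theorem \ref{thm:pp} is false; see Example
\ref{ex:singular}.
\end{remark}

We will see that $m_\Gamma<\infty$. Let $(I,V)$ be a random element of
$\R\times\R^d$ with the law
\begin{equation}\label{e:law}
 m_\Gamma^{-1}\one_\Gamma(B_yz)\,dy\,\nu(dz),
\end{equation}
and write $P_n=P(\,\cdot\mid E_0(n,\Gamma))$. With
$H_i^{(n)}=\sum_{l=-i}^{n-i}A_l$, and $\epsilon_x$ the point mass at $x$,
define point processes on $\R\times([-\infty,\infty]^d\setminus\{0\})$ by
\[
 N_n^1=\sum_{i\in\ZZ}\epsilon_{(i/n,\,H_i^{(n)}Z_i/\lambda_n)},\qquad
 N_n^2=\sum_{i\in\ZZ}\epsilon_{(i/n,\,h^{(n)}Z_i/\lambda_n)}.
\]
The first result is Theorem 1 of \cite{WS26}.

\begin{theorem}\label{thm:pp}
Let $\Gamma$ satisfy Assumption \ref{ass}. Under $P_n$, the point
processes $N_n^1$ and $N_n^2$ converge weakly in the vague topology to
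$\epsilon_{(I,X^1)}$ and $\epsilon_{(I,X^2)}$, where $X^1=B_IV$ and
$X^2=V$. That is, $I$ has the density $\nu(B_y^{-1}\Gamma)/m_\Gamma$, and
\[
 P(X^1\in\cdot\mid I=y)
 =\frac{\nu(B_y^{-1}\Gamma\cap B_y^{-1}\,\cdot\,)}{\nu(B_y^{-1}\Gamma)},
 \quad
 P(X^2\in\cdot\mid I=y)
 =\frac{\nu(B_y^{-1}\Gamma\cap\,\cdot\,)}{\nu(B_y^{-1}\Gamma)}.
\]
\end{theorem}

The second result concerns the two ends of the cluster,
\[
 J_n^{\Psi,+}=\inf\{j\geq0:S_j^n\notin\lambda_n\Psi\},\qquad
 J_n^{\Psi,-}=\sup\{j<0:S_j^n\notin\lambda_n\Psi\}.
\]
Fix $\theta_1,\theta_2>0$, put $\Theta=[-\theta_2,\theta_1]$, and let
\[
 \cC_n(\Psi)=\{J_n^{\Psi,+}>n\theta_1,\ J_n^{\Psi,-}<-n\theta_2\}
 =\bigcap_{j\in n\Theta\cap\ZZ}E_j(n,\Psi).
\]
We call $\zeta(t)=B_{I-t}V$, $t\in\Theta$, the limiting path, and denote
its range by $\zeta(\Theta)$.

\begin{theorem}\label{thm:cluster}
Let $\Gamma$ satisfy Assumption \ref{ass}.

{\rm (i)} For every measurable $\Psi\subset\R^d$,
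\[
 P\bigl(\zeta(\Theta)\subset\Psi^\circ\bigr)
 \leq\liminf_{n\to\infty}P_n(\cC_n(\Psi))
 \leq\limsup_{n\to\infty}P_n(\cC_n(\Psi))
 \leq P\bigl(\zeta(\Theta)\subset\bar\Psi\bigr).
\]

{\rm (ii)} If $\Psi$ also satisfies Assumption \ref{ass}, the upper bound
equals
\[
 \Lambda=\frac1{m_\Gamma}\int_\R\nu\Bigl(B_y^{-1}\Gamma\cap
 \bigcap_{t\in\Theta\cap\QQ}B_{y-t}^{-1}\Psi\Bigr)dy.
\]
Consequently,
\begin{equation}\label{e:formula}
 \lim_{n\to\infty}P\bigl(J_n^{\Psi,+}>n\theta_1,\
 J_n^{\Psi,-}<-n\theta_2\bigm|E_0(n,\Gamma)\bigr)=\Lambda
\end{equation}
whenever
\begin{equation}\label{e:notouch}
 P\bigl(\zeta(\Theta)\subset\bar\Psi,\
 \zeta(\Theta)\cap\partial\Psi\neq\emptyset\bigr)=0.
\end{equation}

{\rm (iii)} If $\Psi$ satisfies Assumption \ref{ass}, then
\eqref{e:formula} holds in each of the following cases:
{\rm (a)} $c\bar\Psi\subset\Psi^\circ$ for all $c>1$;
{\rm (b)} $\Psi$ is convex; {\rm (c)} $d=1$.
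\end{theorem}

\begin{remark}
Theorem 2 of \cite{WS26} asserts \eqref{e:formula} under Assumption
\ref{ass} alone. We do not prove this, because it is false: in Example
\ref{ex:touch} it fails with $d=2$, $B_\pm$ the identity, and $\Psi$ the
union of a triangle and a wedge. The gap is in the last step of the
proof in \cite{WS26}, where inner neighborhoods of $\Psi$ increase to
$\Psi^\circ$. That step gives the lower bound in (i), which can be
smaller than $\Lambda$. Thus (i) and (ii) contain what the original
argument yields. Part (iii) is a supplement, showing that the formula
survives for the usual failure sets, such as half-spaces, orthants,
balls and exteriors of centered balls.
\end{remark}

\section{The kernel appearing in the limit}\label{sec:kernel}

The size of the exceptional noise vector and the order of the
probability of the rare event will be, respectively,
\[
 u_n=\lambda_n/h^{(n)}\qquad\text{and}\qquad \pi_n=nP(\|Z\|>u_n).
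\]
By \eqref{e:range} and \eqref{e:karamata}, both $|\beta|$ and
$\liminf\log u_n/\log n$ exceed $1/\min(\alpha,2)$. We can therefore fix
$1<r<q<\min(\alpha,2)$ such that
\begin{equation}\label{e:rq}
 \beta<-1/r\qquad\text{and}\qquad n\leq u_n^r\ \text{ for large }n.
\end{equation}
Our weight is
\[
 w(y)=(1+|y|)^{-1/r}.
\]
Note that $w^q$ is integrable and that $w(y-t)\leq(1+|t|)w(y)$. Since
$E\|Z\|^q$ and $\sum_i\|A_i\|^q$ are finite, the series defining $X_k$
converges, and
\begin{equation}\label{e:repr}
 \frac{S_j^n}{\lambda_n}=\sum_{i\in\ZZ}K_n(i-j)\frac{Z_i}{u_n},
 \qquad\text{where}\quad
 K_n(i)=\frac1{h^{(n)}}\sum_{l=-i}^{n-1-i}A_l.
\end{equation}

\begin{lemma}\label{l:kernel}
{\rm (i)} If $i_n/n\to y\in\R$, then $K_n(i_n)\to B_y$. Equivalently,
$K_n(i)-B_{i/n}\to0$ uniformly for $i/n$ in a bounded set.

{\rm (ii)} For every $T>0$ there is $c_T>0$ such that, for large $n$,
\[
 \|K_n(i-j)\|\leq c_Tw(i/n)\quad\text{for all $i\in\ZZ$ and $|j|\leq Tn$.}
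\]
\end{lemma}

\begin{proof}
Let $G(m)=\sum_{0\leq l<m}A_l$ for $m\geq0$ and
$G(m)=-\sum_{m\leq l<0}A_l$ for $m<0$, so that
$h^{(n)}K_n(i)=G(n-i)-G(-i)$. Since $h^{(m)}\to\infty$, \eqref{e:coeff}
gives $G(\pm m)/h^{(m)}\to\pm B_\pm$ as $m\to\infty$. In particular
$\|G(m)\|\leq Ch^{(|m|)}$. The sequence $(h^{(m)})$ is increasing and
regularly varying with exponent $1+\beta>0$. Hence $m_n/n\to s\in\R$
implies
\[
 G(m_n)/h^{(n)}\to s_+^{1+\beta}B_+-s_-^{1+\beta}B_-,
\]
and (i) follows.

In (ii) it suffices to take $j=0$, because $w((i-j)/n)\leq(1+T)w(i/n)$.
If $|i|\leq2n$, then $\|K_n(i)\|\leq Ch^{(3n)}/h^{(n)}\leq C$. If
$|i|>2n$, each of the $n$ indices $l$ in $K_n(i)$ has $|l|\geq|i|/2$, so
that $\|A_l\|\leq Ca_{|l|}\leq Ca_n(|i|/n)^{-1/r}$ by \eqref{e:potter}.
It remains to use \eqref{e:karamata}.
\end{proof}

The lemma gives $\|B_y\|\leq c_Tw(y)$, and so
\begin{equation}\label{e:support}
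 B_y^{-1}\Gamma\subset\{z:w(y)\|z\|\geq\delta_0/c_T\}.
\end{equation}
In particular $\nu(B_y^{-1}\Gamma)\leq Cw(y)^\alpha$ and
$m_\Gamma<\infty$.

\section{The catastrophe principle}\label{sec:cat}

Suppressing the dependence on $n$, let
\[
 Y_i=w(i/n)\|Z_i\|/u_n,\qquad Y^*=\sup_{i\in\ZZ}Y_i.
\]
By \eqref{e:rq} and the integrability of $w^q$,
\begin{equation}\label{e:moment}
 \sum_{i\in\ZZ}EY_i^q\leq Cnu_n^{-q}\leq Cu_n^{r-q}\to0.
\end{equation}
Hence the supremum $Y^*$ is a.s.\ attained, and $Y^*\to0$ in probability.
Similarly $\pi_n\leq Cnu_n^{-q}\to0$. Let $\iota$ be the smallest index
at which $Y^*$ is attained (with $\iota=0$ if $Y^*=0$), and put
\[
 I_n=\iota/n,\qquad V_n=Z_\iota/u_n.
\]
For a fixed $T>0$ we measure the effect of all the noise vectors other
than $Z_i$ by
\[
 R_n(i)=\max_{|j|\leq Tn}\Bigl\|\sum_{l\neq i}K_n(l-j)\frac{Z_l}{u_n}\Bigr\|
 +\sup_{l\neq i}Y_l.
\]
Both theorems rest on the following proposition.

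\begin{proposition}\label{prop}
Let $\Gamma$ satisfy Assumption \ref{ass} and let $T>0$. Then
$P(E_0(n,\Gamma))\sim m_\Gamma\pi_n$ and, under $P_n$,
\[
 \bigl(I_n,V_n,R_n(\iota)\bigr)\Rightarrow(I,V,0).
\]
\end{proposition}

We first show that a large sum requires a large $Y_i$.

\begin{lemma}\label{l:nojump}
Let $T,\delta>0$. For all sufficiently small $\eps>0$,
\[
 P\Bigl(\max_{|j|\leq Tn}\|S_j^n\|\geq\delta\lambda_n,\ Y^*\leq\eps\Bigr)
 =o(\pi_n).
\]
\end{lemma}

\begin{proof}
Choose an integer $k$ with $k(q-r)>\alpha$, put $\eta=\delta/(2k)$, and
let $\eps\leq\eta/c_T$. For $|j|\leq Tn$, the $i$th term of the series in
\eqref{e:repr} has norm at most $c_TY_i$, hence at most $\eta$ on
$\{Y^*\leq\eps\}$. By Lemma \ref{l:HJ} and \eqref{e:moment}, uniformly in
these $j$,
\[
 P\bigl(\|S_j^n\|\geq\delta\lambda_n,\ Y^*\leq\eps\bigr)
 \leq Cu_n^{-k(q-r)}=o\bigl(P(\|Z\|>u_n)\bigr).
\]
Now sum over $j$.
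\end{proof}

Since $Y^*\to0$ in probability, the lemma also shows that, without
conditioning,
\begin{equation}\label{e:lln}
 \sup_iR_n(i)\leq\max_{|j|\leq Tn}\|S_j^n\|/\lambda_n+(c_T+1)Y^*\to0
 \quad\text{in probability.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $F$ be a bounded continuous function on $\R\times\R^d\times\R$. We
will show that
\begin{equation}\label{e:goal}
 \pi_n^{-1}E\bigl[F(I_n,V_n,R_n(\iota));\,E_0(n,\Gamma)\bigr]
 \to\int_\R\int_{B_y^{-1}\Gamma}F(y,z,0)\,\nu(dz)\,dy.
\end{equation}
Taking $F=1$ gives the first claim, and division then gives the second.

Take $\eps<\delta_0/c_T$ as in Lemma \ref{l:nojump} with
$\delta=\delta_0$. The event $\{Y^*\leq\eps\}$ contributes $o(1)$ to the
left-hand side of \eqref{e:goal}. Split its complement according to the
value $i$ of $\iota$, and write the sum over $i$ as an integral. The
left-hand side becomes $\int_\R g_n(y)\,dy+o(1)$, where, with
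$i=\lfloor ny\rfloor$,
\[
 g_n(y)=\frac{P(Y_i>\eps)}{P(\|Z\|>u_n)}\,
 E\Bigl[F\Bigl(\frac in,\frac{Z_i}{u_n},R_n(i)\Bigr)
 \one_\Gamma\Bigl(\frac{S_0^n}{\lambda_n}\Bigr)\one_{\{\iota=i\}}
 \Bigm|Y_i>\eps\Bigr].
\]
By \eqref{e:potter} the ratio is at most $Cw(i/n)^q$ for large $n$. So
$|g_n(y)|\leq Cw(y)^q$, an integrable bound, and it suffices to find the
limit of $g_n(y)$ for a fixed $y$ as in \eqref{e:cont}.

Let $D=\{z:w(y)\|z\|>\eps\}$. By \eqref{e:rv} the ratio converges to
$\nu(D)$, and, given $Y_i>\eps$, the vector $Z_i/u_n$ converges weakly to
a vector $W$ with the law $\nu(\cdot\cap D)/\nu(D)$. Since $R_n(i)$ is
independent of $Z_i$, the conditioning does not change its law, and it
tends to zero by \eqref{e:lln}. This has two consequences. First,
$\iota=i$ with conditional probability tending to one, because
$R_n(i)\leq\eps<Y_i$ forces $\iota=i$. Second, as
$\|S_0^n/\lambda_n-K_n(i)Z_i/u_n\|\leq R_n(i)$ and $K_n(i)\to B_y$, we
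have, given $Y_i>\eps$,
\[
 \bigl(i/n,\,Z_i/u_n,\,R_n(i),\,S_0^n/\lambda_n\bigr)
 \Rightarrow(y,W,0,B_yW).
\]
By the choice of $y$, $P(B_yW\in\partial\Gamma)=0$. The mapping theorem
therefore gives
\[
 g_n(y)\to\int_DF(y,z,0)\one_\Gamma(B_yz)\,\nu(dz).
\]
Since $B_y^{-1}\Gamma\subset D$ by \eqref{e:support}, dominated
convergence proves \eqref{e:goal}.
\end{proof}

\section{Convergence of the point processes}\label{sec:pp}

\begin{proof}[Proof of Theorem \ref{thm:pp}]
The difference $H_i^{(n)}/h^{(n)}-K_n(i)=A_{n-i}/h^{(n)}$ tends to zero
uniformly in $i$. So, by Proposition \ref{prop} and Lemma
\ref{l:kernel}(i), the atoms of $N_n^1$ and $N_n^2$ with index $\iota$
converge weakly under $P_n$ to $(I,B_IV)$ and $(I,V)$.

Let $f\geq0$ be continuous with compact support, and choose $T,\eta>0$ so
that $f(y,x)=0$ unless $|y|\leq T$ and $\|x\|\geq\eta$. In either
process, an atom with index $l\neq\iota$, $|l|\leq Tn$, has second
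coordinate of norm at most $C\|Z_l\|/u_n\leq CR_n(\iota)/w(T)$. With
$P_n$-probability tending to one this is less than $\eta$, and then only
the atom with index $\iota$ contributes to the integral of $f$. Hence
$\int f\,dN_n^k\Rightarrow f(I,X^k)$ for $k=1,2$. The Laplace
functionals therefore converge, which is equivalent to the claim
\cite[Proposition 3.19]{Resnick}.
\end{proof}

\section{Cluster size}\label{sec:cluster}

\begin{proof}[Proof of Theorem \ref{thm:cluster}, parts {\rm (i)} and
{\rm (ii)}]
Let $T=\max(\theta_1,\theta_2)$, and let $[nt]$ denote $nt$ rounded toward
zero, so that $[nt]$ runs over $n\Theta\cap\ZZ$ as $t$ runs over
$\Theta$. By Proposition \ref{prop} and Lemma \ref{l:kernel}(i),
\[
 \Delta_n:=\sup_{t\in\Theta}
 \Bigl\|\frac{S_{[nt]}^n}{\lambda_n}-B_{I_n-t}V_n\Bigr\|
 \leq R_n(\iota)+\|V_n\|\sup_{t\in\Theta}\|K_n(\iota-[nt])-B_{I_n-t}\|
\]
tends to zero in $P_n$-probability. We may assume that $\Psi$ and
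$\Psi^c$ are nonempty. The functions
\[
 \phi(y,z)=\min_{t\in\Theta}\dist(B_{y-t}z,\Psi^c),\qquad
 \psi(y,z)=\max_{t\in\Theta}\dist(B_{y-t}z,\Psi)
\]
are continuous, and
\[
 \{\phi(I_n,V_n)-\Delta_n>0\}\subset\cC_n(\Psi)
 \subset\{\psi(I_n,V_n)-\Delta_n\leq0\}.
\]
The portmanteau theorem gives the lower bound $P(\phi(I,V)>0)$ and the
upper bound $P(\psi(I,V)=0)$. These are the bounds in (i).

If $\Psi$ satisfies Assumption \ref{ass}, then \eqref{e:law} and
\eqref{e:cont}, applied to $\Psi$, give
\begin{equation}\label{e:fixedtime}
 P(\zeta(t)\in\partial\Psi)=0\quad\text{for each fixed }t\in\Theta.
\end{equation}
Thus $\Lambda=P(\zeta(t)\in\Psi\text{ for all }t\in\Theta\cap\QQ)$ does
not change if $\Psi$ is replaced by $\bar\Psi$. As $\zeta$ is continuous,
$\Lambda=P(\zeta(\Theta)\subset\bar\Psi)$. Finally, \eqref{e:notouch} says
that the two bounds in (i) agree.
\end{proof}

It remains to prove the supplementary part of the theorem.

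\begin{proof}[Proof of Theorem \ref{thm:cluster}, part {\rm (iii)}]
In cases (a) and (b) we verify \eqref{e:notouch}. Fix $y$, and call $z$
\emph{bad} if the path $(B_{y-t}z,\,t\in\Theta)$ stays in $\bar\Psi$ and
meets $\partial\Psi$, but not at an endpoint of $\Theta$. By
\eqref{e:fixedtime} and the polar form of $\nu$, it is enough to show
that each ray from the origin contains at most two bad points.

(a) If $z$ is bad and $c>1$, the path of $cz$ lies in $\Psi^\circ$. So a
ray contains at most one bad point.

(b) The points of a ray whose paths stay in $\bar\Psi$ form an interval.
We show that an inner point $z$ of this interval is not bad. Suppose
that $x=B_{y-t}z\in\partial\Psi$ for some $t\in\Theta$. Choose $e\neq0$
with $\langle e,\cdot\rangle\geq\langle e,x\rangle$ on $\bar\Psi$. Since
$cx\in\bar\Psi$ for all $c$ near $1$, we have $\langle e,x\rangle=0$. The
function $s\mapsto\langle e,B_{y-s}z\rangle/b(y-s)$ is then nonnegative
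on $\Theta$ and zero at $t$. It is monotone by \eqref{e:bp}, so it
vanishes at an endpoint of $\Theta$. At that endpoint the path lies in
$\bar\Psi$ and on a supporting hyperplane, hence in $\partial\Psi$.

(c) We first check that $S_j^n$ has a density. Fix $n$. As $B_+$ and
$B_-$ are not both zero, $|K_n(i)|$ is regularly varying in $|i|$ with
exponent $\beta$ along at least one half of $\ZZ$. As $Z$ is
nondegenerate, its characteristic function has modulus at most some
$\kappa<1$ on a set $\{s_0\leq|s|\leq2s_0\}$, $s_0>0$. The number of $i$
in that half with $s_0\leq|tK_n(i)|\leq2s_0$ is regularly varying in $|t|$
with exponent $1/|\beta|>1$. So the characteristic function of
$S_j^n/h^{(n)}$ is $O(\kappa^{|t|})$, hence integrable.

Let $L$ be the union of those of the half-lines $(-\infty,0)$ and
$(0,\infty)$ in which $\partial\Psi$ is Lebesgue null, and consider the
open set $\Psi_1=(\bar\Psi)^\circ\cap L$. Then
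$\Psi_1\setminus\Psi\subset\partial\Psi\cap L$ is null, so
$\cC_n(\Psi_1)\subset\cC_n(\Psi)$ a.s. By (i) for $\Psi_1$ and (ii), it
suffices to show that, a.s., $\zeta(\Theta)\subset\bar\Psi$ implies
$\zeta(\Theta)\subset\Psi_1$.

On each half-line $\nu$ either vanishes or has a positive density. So
\eqref{e:cont} for $\Psi$ forces $\zeta(0)\in L$ a.s. If the compact
interval $\zeta(\Theta)$ lies in $\bar\Psi$, it avoids $0$, and hence
lies in $L$. Its inner points belong to $(\bar\Psi)^\circ$. Its endpoints
are multiples of $V$ by nonzero factors determined by $I$. Since $V$ has
a density given $I$, they a.s.\ avoid the null set $\partial\Psi\cap L$,
and so they belong to $\Psi^\circ$.
\end{proof}

\section{Two counterexamples}\label{sec:examples}

In both examples $d=2$, and we write vectors as $x=(x',x'')$. The
coordinates of $Z$ are independent, $Z'$ is symmetric with
$P(|Z'|>u)=u^{-2}$ for $u\geq1$, and $Z''$ is standard normal. Then
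$\alpha=2$, and $\nu$ is carried by the first axis, on which it has a
positive density. We take $a_m=(1+m)^{-3/5}$ and $\lambda_n=n$. Then
\eqref{e:range} holds, and $\pi_n$ is of order $n^{-1/5}$.

\begin{example}\label{ex:touch}
We show that Assumption \ref{ass} does not imply \eqref{e:formula}. Let
$A_i=a_{|i|}\mathrm{Id}$, so that $B_y=b(y)\mathrm{Id}$, and let
\[
 \Gamma=\{x'>1\},\qquad \Psi=\{x'>1,\ |x''|<|x'-2|\}.
\]
Both boundaries meet the first axis in a finite set, so both sets
satisfy the assumption, in either reading. The set $\Psi$ is the union
of the triangle $\Psi_-=\Psi\cap\{x'<2\}$ and the wedge
$\Psi_+=\Psi\cap\{x'>2\}$, whose closures meet at $(2,0)$.

The limiting path runs along the first axis, and it can pass from one
piece to the other. Indeed, $b$ is constant on no interval. Given $I=y$,
let $b_1<b_2$ be the minimum and maximum of $b(y-t)$ over $\Theta$. With
positive probability $\max(1/b_1,2/b_2)<V'<2/b_1$, and then $\zeta'$ stays
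above $1$ and takes values on both sides of $2$. Therefore
\begin{equation}\label{e:strict}
 P\bigl(\zeta(\Theta)\subset\bar\Psi_-\bigr)
 +P\bigl(\zeta(\Theta)\subset\bar\Psi_+\bigr)<\Lambda.
\end{equation}

The sums, however, almost never make this passage. Let $G_n$ be the event
that $S_j'-2n$ and $S_{j+1}'-2n$ have opposite signs for some
$j\in n\Theta\cap\ZZ$, where $S_j^n=(S_j',S_j'')$, and let $\sigma$ be the
first such $j$. On $\cC_n(\Psi)\cap G_n$,
\[
 |S_\sigma''|<|S_\sigma'-2n|\leq|S_{\sigma+1}'-S_\sigma'|
 =|X_{\sigma+n}'-X_\sigma'|.
\]
Since $\sum_ma_m^{7/4}<\infty$, \eqref{e:max} with exponent $7/4$ gives
$P(|X_k'|>n^{4/5})\leq Cn^{-7/5}$. By a union bound, the right-hand side
above is at most $2n^{4/5}$ outside an event of probability
$O(n^{-2/5})=o(\pi_n)$. On the other hand, $E_0(n,\Gamma)$, $G_n$ and
$\sigma$ are determined by $(Z_i')$, while each $S_j''$ is independent of
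$(Z_i')$ and normal with variance at least $n(na_n)^2\geq n^{9/5}/C$.
Hence
\[
 P_n\bigl(G_n,\ |S_\sigma''|\leq2n^{4/5}\bigr)\leq Cn^{-1/10},
\]
and so $P_n(\cC_n(\Psi)\cap G_n)\to0$. As
$\cC_n(\Psi)\setminus G_n\subset\cC_n(\Psi_-)\cup\cC_n(\Psi_+)$, Theorem
\ref{thm:cluster}(i) and \eqref{e:strict} give
\[
 \limsup_{n\to\infty}P_n(\cC_n(\Psi))<\Lambda
 \quad\text{for all }\theta_1,\theta_2>0.
\]
\end{example}

\begin{example}\label{ex:singular}
We show that Theorem \ref{thm:pp} fails under the weaker reading in
Remark \ref{rk:reading}. Let
$A_i=\operatorname{diag}(a_{|i|},\one_{\{i=0\}})$, so that
$B_+=B_-=B=\operatorname{diag}(1,0)$, and let
\[
 \Gamma_0=\{x'>2\},\qquad\Gamma=\Gamma_0\cup\{x'>1,\ x''=0\}.
\]
The set $B^{-1}\Gamma=\{z'>1\}$ has positive $\nu$-measure and a
$\nu$-null boundary. Since $S_0''\neq0$ a.s., the events $E_0(n,\Gamma)$
and $E_0(n,\Gamma_0)$ coincide a.s. Theorem \ref{thm:pp} applies to
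$\Gamma_0$, and shows that the first coordinate of the true limit $X^1$
exceeds $2$ a.s. The formula of the theorem, used with $\Gamma$, would
give this event probability $1/4$.
\end{example}

\section{An estimate of the tail of a sum}\label{sec:tail}

The proof of Lemma \ref{l:nojump} used the following inequality of
Hoffmann-J{\o}rgensen type.

\begin{lemma}\label{l:HJ}
Let $1<q\leq2$, and let $\xi_1,\xi_2,\ldots$ be independent zero mean
random vectors in $\R^d$ with $v=\sum_mE\|\xi_m\|^q<\infty$. For every
$\eta>0$ and every integer $k\geq1$,
\[
 P\Bigl(\Bigl\|\sum_m\xi_m\Bigr\|\geq2k\eta,\ \sup_m\|\xi_m\|\leq\eta\Bigr)
 \leq(2dv/\eta^q)^k.
\]
\end{lemma}

\begin{proof}
Let $U_m=\xi_1+\cdots+\xi_m$, and define stopping times by $\tau_0=0$ and
\[
 \tau_{l+1}=\inf\{m>\tau_l:\|U_m-U_{\tau_l}\|>\eta\},
\]
with $\inf\emptyset=\infty$. The event $\{\tau_l=m\}$ is independent of
$\xi_{m+1},\xi_{m+2},\ldots$, so \eqref{e:max} gives
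$P(\tau_{l+1}<\infty)\leq(2dv/\eta^q)P(\tau_l<\infty)$. Hence
$P(\tau_k<\infty)\leq(2dv/\eta^q)^k$.

Suppose that $\tau_k=\infty$ and that $\|\xi_m\|\leq\eta$ for all $m$.
Then $\sum_m\xi_m$ consists of at most $k-1$ increments
$U_{\tau_{l+1}}-U_{\tau_l}$, each of norm at most $2\eta$, and a
remainder of norm at most $\eta$. Its norm is therefore less than
$2k\eta$.
\end{proof}

\end{document}
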